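\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\bigO}[1]{\mathcal{O}(#1)}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}[section]
\newtheorem{claim}{Claim}
\newtheorem{problem}{Problem}

\title{\textbf{Drawing planar graphs with \\ quasi-polynomially many slopes}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The planar slope number of a planar graph $G$ is the least number of distinct edge slopes in a crossing-free straight-line drawing of $G$.

Keszegh, Pach and P\'alv\"olgyi proved in 2010 that this number is $2^{\bigO{\Delta}}$ if $G$ has maximum degree $\Delta$, and it has remained open whether exponentially many slopes can be necessary. We show that they cannot: $\Delta^{\bigO{\log \Delta}}$ slopes always suffice. The slopes are rational and depend only on $\Delta$.
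\end{abstract}

\section{Introduction}

Let $G$ be a planar graph. A \emph{drawing} of $G$ is an embedding of $G$ in the plane in which every edge is a straight-line segment. The \emph{planar slope number} of $G$ is the least number of distinct edge slopes in a drawing of $G$. We write $s(\Delta)$ for the largest planar slope number of a planar graph of maximum degree at most $\Delta$. All logarithms are binary.

Dujmovi\'c, Eppstein, Suderman and Wood \cite{DESW} asked whether $s(\Delta)$ is finite. Keszegh, Pach and P\'alv\"olgyi \cite{KPP} showed that it is, with
\[
3\Delta - 6 \leq s(\Delta) \leq 2^{\bigO{\Delta}}.
\]
The gap between these bounds leaves the following problem.

\begin{problem}\label{prob:main}
Does $s(\Delta)$ grow exponentially? If not, is it bounded by a polynomial?
\end{problem}

Polynomial bounds are known for several classes of small treewidth. For $\Delta \geq 4$, outerplanar graphs can be drawn with $\Delta - 1$ slopes \cite{KMW}, partial $2$-trees with $2\Delta$ slopes \cite{LLMN}, nested pseudotrees with $\bigO{\Delta^2}$ slopes \cite{CDDLM} and planar partial $3$-trees with $\bigO{\Delta^5}$ slopes \cite{JJKLTV}. For planar graphs in general, to our knowledge, no subexponential bound has been obtained. In this note, we answer the first question of Problem \ref{prob:main} in the negative.

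\begin{theorem}\label{thm:main}
For every $\Delta \geq 2$ there is a set of $\Delta^{\bigO{\log \Delta}}$ slopes in $\mathbb{Q} \cup \{\infty\}$ such that every planar graph of maximum degree at most $\Delta$ has a drawing that uses only these slopes.
\end{theorem}

Our bound is quasi-polynomial, and we do not settle the second question.

The proof in \cite{KPP}, which builds on work of Malitz and Papakostas \cite{MP}, represents the graph by touching discs and rounds the centre of each disc to a dyadic grid whose mesh is proportional to its radius. A disc can be $2^{\Theta(\Delta)}$ times smaller than a neighbour, so the direction of an edge can take $\Theta(\Delta)$ bits to describe. We start from the same packing and use the same grids.

To shorten the description, we borrow an idea that Eiben and Feghali \cite{EF} used to beat an exponential bound in graph recolouring: when each step of an induction multiplies the cost, one should delete a large independent set per step instead of a single vertex. (They adapt it from \cite{F}; in geometry, it goes back to Kirkpatrick \cite{Ki}.) We apply this to the nearest-neighbour forest of the small discs around a vertex. Each deleted centre is described relative to a surviving one. A round of deletions multiplies the number of slopes by $\Delta^{\bigO{1}}$, and there are $\bigO{\log \Delta}$ rounds.

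For this to work, some centres must be rounded to grids that are far coarser than their discs, and they have to drag their surroundings along. A vertex can be dragged at an unbounded number of scales, so even slight distortions could add up and create crossings. We avoid this by moving the vertices with holomorphic maps whose poles are hidden inside the discs.

\section{Proof of Theorem \ref{thm:main}}

We identify the plane with $\CC$ and write $\GG = \mathbb{Z} + \mathrm{i}\mathbb{Z}$ for the Gaussian integers. All implied constants are absolute, and $1 + \bigO{\varepsilon}$ denotes a complex number at distance $\bigO{\varepsilon}$ from $1$.

The proof rests on three lemmas. The first carries out the deletion of independent sets around one vertex.

\begin{lemma}\label{lem:peel}
Let $o \in \CC$ and $r > 0$, let $S \subseteq \CC \setminus \{o\}$ be a set of at most $D$ points, each within distance $2r$ of $o$, and let $\ell = \lfloor \log D \rfloor + 1$. There is a function $\lambda : S \cup \{o\} \to (0, r]$ with $\lambda(o) = r$ such that
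\begin{itemize}
\item[(i)] $|x - y| \geq \min\{\lambda(x), \lambda(y)\}$ for all distinct $x, y \in S$,
\item[(ii)] for each $x \in S$, either $\lambda(x) = r$ or $\lambda(x) = |x - y|/4$ for some $y \in S \setminus \{x\}$, and
\item[(iii)] for each $x \in S$, there are distinct points $x = x_0, x_1, \dots, x_k = o$ of $S \cup \{o\}$ with $k \leq \ell$ such that $\lambda(x_i) \leq \lambda(x_{i+1})$ and $|x_i - x_{i+1}| \leq 4\ell\lambda(x_i)$ for all $i < k$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $S$ is not empty. Order the pairs of points of $S$ by distance, breaking ties arbitrarily. While at least two points remain, we perform the following round.

Join each remaining point $x$ to the remaining point $n(x)$ that forms the earliest pair with $x$. The resulting graph is a forest, since the latest pair on a cycle would have been chosen by neither of its ends. It therefore has an independent set $I$ containing at least half of its vertices. For each $x \in I$, call $n(x)$ the \emph{parent} of $x$ and set $\lambda(x) = |x - n(x)|/4 \leq r$. Then delete $I$. As $I$ is independent, these parents survive the round.

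After at most $\ell - 1$ rounds, exactly one point remains. We give it the value $r$ and the parent $o$. Property (ii) is immediate. If $x$ is deleted in a round at the start of which $y$ is present, then $|x - y| \geq 4\lambda(x)$, and (i) follows.

For (iii), follow parents from $x$. This gives a path to $o$ with at most $\ell$ steps, in which the step leaving a point $y$ has length at most $4\lambda(y)$. Let $x_0 = x$ and, if $x_i \neq o$, let $x_{i+1}$ be the first point after $x_i$ on the path whose value is at least $\lambda(x_i)$. It exists because $\lambda(o) = r$. Each step between $x_i$ and $x_{i+1}$ has length at most $4\lambda(x_i)$, which gives (iii).
\end{proof}

The second lemma moves the points of a set onto grids of prescribed coarseness, by a map that is close to a similarity at every place and every scale. The similarity may drift from one scale to the next, and nothing in the statement depends on the number of points. Placing the poles of a rational function in the holes of a set is a classical device of approximation theory; see \cite{G}.

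\begin{lemma}\label{lem:snap}
There is a constant $c > 0$ with the following property. Let $0 < \varepsilon \leq 1/100$, let $X \subseteq \CC$ be finite, and let $\Lambda : X \to (0, \infty)$ be such that
\begin{itemize}
\item[(H1)] $|x - y| \geq \min\{\Lambda(x), \Lambda(y)\}$ for all distinct $x, y \in X$, and
\item[(H2)] for all $x \in X$ and $0 < t \leq \Lambda(x)$, some $q \in \CC$ has $|q - x| \leq 3t$ and $\dist(q, X) \geq t$.
\end{itemize}
Then there are maps $p : X \to \CC$ and $m : X \times (0, \infty) \to \CC \setminus \{0\}$ such that, for all $x \in X$,
\begin{itemize}
\item[(a)] $m(x, t') = (1 + \bigO{\varepsilon})\, m(x, t)$ whenever $t/2 \leq t' \leq 2t$,
\item[(b)] $p(y) - p(x) = (1 + \bigO{\varepsilon})\, m(x, |y - x|)\,(y - x)$ for all $y \in X \setminus \{x\}$, and
\item[(c)] $p(x) \in 2^e\GG$ for every integer $e$ with $2^e \leq c\,\varepsilon\,|m(x, \Lambda(x))|\,\Lambda(x)$.
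\end{itemize}
\end{lemma}

\begin{proof}
Let $B \geq 36$ be a sufficiently large absolute constant. For $j \in \mathbb{Z}$, put
\[
\rho_j = 2^{-j}, \qquad \Omega_j = \{z \in \CC : \dist(z, X) < \rho_j\}, \qquad A_j = \{x \in X : \Lambda(x) \geq B\rho_j\}.
\]
The sets $A_j$ increase with $j$. They are empty for all sufficiently small $j$ and equal to $X$ for all sufficiently large $j$. We first show that the points of $A_j$ can be moved independently.

\begin{claim}\label{cl:interpolate}
Given numbers $\zeta_x \in \CC$ with $|\zeta_x| \leq \varepsilon\rho_j/1460$ for $x \in A_j$, there is a holomorphic function $h$ on $\Omega_{j-1}$ such that $|h| \leq \varepsilon\rho_j$ and $h(x) = \zeta_x$ for all $x \in A_j$.
\end{claim}

\begin{proof}[Proof of Claim.]
Write $\rho = \rho_j$. For each $x \in A_j$, use (H2) with $t = 3\rho$ to find $q_x$ with $|q_x - x| \leq 9\rho$ and $\dist(q_x, X) \geq 3\rho$, and let
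\[
b_x(z) = \bigg(\frac{x - q_x}{z - q_x}\bigg)^3.
\]
Then $b_x(x) = 1$. Fix $z \in \Omega_{j-1}$. We have $|z - q_x| \geq \rho$, and so $|b_x(z)| \leq 729$.

By (H1), the points of $A_j$ are pairwise at distance at least $B\rho$. Hence at most one of them has $|z - x| < B\rho/2$. Every other one satisfies $|z - q_x| \geq |z - x|/2$, and so $|b_x(z)| \leq (18\rho/|z - x|)^3$. By comparing areas, for each $k \geq 0$ there are $\bigO{4^k}$ points of $A_j$ within distance $2^kB\rho$ of $z$. Therefore
\begin{equation}\label{eq:tail}
\sum_{x \in A_j,\ |z - x| \geq B\rho/2} |b_x(z)| \leq \sum_{k \geq 0} \bigO{4^k}\bigg(\frac{36}{2^kB}\bigg)^3 \leq \frac{1}{2},
\end{equation}
by the choice of $B$. In particular, $\sum_{x \in A_j} |b_x(z)| \leq 730$.

Applied to the points $z = y \in A_j$, Inequality (\ref{eq:tail}) shows that the matrix $(b_x(y))_{y, x \in A_j}$ differs from the identity by at most $1/2$ in the maximum row-sum norm. So the system
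\[
\sum_{x \in A_j} a_x b_x(y) = \zeta_y \qquad (y \in A_j)
\]
has a solution with $\max|a_x| \leq 2\max|\zeta_x|$. The function $h = \sum_x a_xb_x$ is as required.
\end{proof}

We now construct, from coarse scales to fine ones, holomorphic functions $F_j$ on $\Omega_j$ with nowhere vanishing derivative and with
\begin{equation}\label{eq:nonlinear}
|F_j''/F_j'| \leq 6\varepsilon/\rho_j \quad \text{on } \Omega_j.
\end{equation}
Integrating (\ref{eq:nonlinear}) along a segment gives
\begin{equation}\label{eq:derivative}
\bigg|\frac{F_j'(z)}{F_j'(x)} - 1\bigg| \leq \exp(6\varepsilon) - 1 \leq 7\varepsilon \quad \text{whenever } x \in X \text{ and } |z - x| < \rho_j.
\end{equation}
In particular, $F_j$ is then injective on each disc $|z - x| < \rho_j$.

As long as $A_j$ is empty, let $F_j$ and $g_j$ be the identity. Otherwise, suppose that $F_{j-1}$ has been defined. For $x \in A_{j-1}$, let $\zeta_x = 0$. For $x \in A_j \setminus A_{j-1}$, Koebe's one-quarter theorem shows that the image under $F_{j-1}$ of the disc $|z - x| < \varepsilon\rho_j/1460$ contains an open disc of radius
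\[
\delta_x = |F_{j-1}'(x)|\,\varepsilon\rho_j/5840.
\]
Such a disc meets $2^{\lfloor \log \delta_x \rfloor}\GG$. We can thus choose $\zeta_x$ with $|\zeta_x| \leq \varepsilon\rho_j/1460$ and
\begin{equation}\label{eq:grid}
F_{j-1}(x + \zeta_x) \in 2^{\lfloor \log \delta_x \rfloor}\GG.
\end{equation}
Let $h$ be given by Claim \ref{cl:interpolate}, and let $g_j(z) = z + h(z)$. Since $g_j$ maps $\Omega_j$ into $\Omega_{j-1}$, we may define $F_j = F_{j-1} \circ g_j$ on $\Omega_j$.

The disc of radius $\rho_j$ about any point of $\Omega_j$ lies in $\Omega_{j-1}$, so Cauchy's estimates give $|h'| \leq \varepsilon$ and $|h''| \leq 2\varepsilon/\rho_j$ on $\Omega_j$. Hence $F_j'$ does not vanish, and
\[
\bigg|\frac{F_j''}{F_j'}\bigg| = \bigg|\bigg(\frac{F_{j-1}''}{F_{j-1}'} \circ g_j\bigg)g_j' + \frac{g_j''}{g_j'}\bigg| \leq \frac{3\varepsilon(1 + \varepsilon)}{\rho_j} + \frac{2\varepsilon}{(1 - \varepsilon)\rho_j} \leq \frac{6\varepsilon}{\rho_j}.
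\]
This is (\ref{eq:nonlinear}), and the construction is complete.

If $x \in A_j$, then every $g_i$ with $i > j$ fixes $x$. So $F_j(x)$ is the same for all $j$ with $x \in A_j$, and we call this value $p(x)$. We set $m(x, t) = F_j'(x)$, where $j$ is the integer with $\rho_j/4 < t \leq \rho_j/2$.

By the chain rule, (\ref{eq:derivative}) and the bound on $h'$, we have
\begin{equation}\label{eq:step}
\bigg|\frac{F_j'(x)}{F_{j-1}'(x)} - 1\bigg| \leq (1 + 7\varepsilon)(1 + \varepsilon) - 1 \leq 9\varepsilon
\end{equation}
for all $j$ and all $x \in X$. This proves (a).

For (b), let $\rho_j/4 < |y - x| \leq \rho_j/2$, and take $J > j$ with $A_J = X$. Let $x^*$ and $y^*$ be the images of $x$ and $y$ under $g_{j+1} \circ \dots \circ g_J$, so that $p(x) = F_j(x^*)$ and $p(y) = F_j(y^*)$. Both $|x^* - x|$ and $|y^* - y|$ are at most $\sum_{i > j}\varepsilon\rho_i = \varepsilon\rho_j$. Hence $y^* - x^* = (1 + \bigO{\varepsilon})(y - x)$, and the segment from $x^*$ to $y^*$ lies in the disc $|z - x| < \rho_j$. Integrating $F_j'$ along this segment and using (\ref{eq:derivative}) gives (b).

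For (c), let $x \in A_j \setminus A_{j-1}$, so that $B\rho_j \leq \Lambda(x) < 2B\rho_j$. A bounded number of applications of (\ref{eq:step}) shows that $|F_{j-1}'(x)|$ and $|m(x, \Lambda(x))|$ are within a constant factor of each other. So $\delta_x \geq c\,\varepsilon\,|m(x, \Lambda(x))|\,\Lambda(x)$ for some absolute constant $c > 0$. Since $p(x) = F_{j-1}(x + \zeta_x)$ and the dyadic grids are nested, (c) follows from (\ref{eq:grid}).
\end{proof}

We shall apply Lemma \ref{lem:snap} to the centres of a packing. Let $T$ be a plane triangulation. A \emph{framed packing} of $T$ is a family of closed discs $C_v$, $v \in V(T)$, with centres $c_v$, radii $r_v$ and disjoint interiors, such that
\begin{itemize}
\item the discs of adjacent vertices touch,
\item placing each $v$ at $c_v$ gives a drawing of $T$ with the same outer face, and
\item $r_w \geq r_v/10$ whenever $v$ is an outer vertex and $w$ is a neighbour of $v$.
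\end{itemize}

The third lemma says that a neighbour of one large disc cannot have its centre very close to a second large disc. It is a relative of the Ring Lemma of Rodin and Sullivan \cite{RS}, but its bound is polynomial in the degree.

\begin{lemma}\label{lem:clear}
Consider a framed packing of a triangulation of maximum degree at most $D$, and let $K = 400D^2$. If $v$ is an inner vertex, $w$ is a neighbour of $v$ and $u \notin \{v, w\}$, then
\[
\dist(c_w, C_u) \geq \min\{r_u, r_v\}/K.
\]
\end{lemma}

\begin{proof}
Put $d = \dist(c_w, C_u)$, $g = \dist(C_v, C_u)$ and $\rho = \min\{r_u, r_v\}$. We may assume that $d \leq \rho/2$. Since $r_w \leq d$, we have $g \leq r_w + d \leq 2d \leq \rho$. Choose coordinates in which $c_v = 0$ and $c_u = L$, where $L = r_v + r_u + g$, and in which $c_w$ has an argument $\varphi_w \in [0, \pi]$. Note that
\[
r_v/\rho \leq L/r_u \leq 3r_v/\rho.
\]

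Starting at $w$, go through the neighbours $y$ of $v$ anticlockwise, letting the argument $\varphi_y$ of $c_y$ increase, and stop as soon as $\varphi_y \geq \pi$. There are at most $D$ steps, and each increases the argument by less than $\pi$. So we never visit $u$. For each visited vertex $y$, let
\[
\xi_y = \frac{r_y}{r_v + r_y} \qquad \text{and} \qquad t_y = \sqrt{\frac{g}{\rho}} + \frac{r_v\varphi_y}{\rho}.
\]
By the law of cosines,
\begin{equation}\label{eq:cos}
|c_y - c_u|^2 = (r_u + g - r_y)^2 + 4L(r_v + r_y)\sin^2(\varphi_y/2).
\end{equation}
The left-hand side is at least $(r_u + r_y)^2$. Thus $(2r_y - g)(2r_u + g) \leq L(r_v + r_y)\varphi_y^2$, and so
\[
0 < \xi_y \leq \frac{g}{2r_v} + \frac{L\varphi_y^2}{4r_u} \leq \frac{g}{r_v} + \frac{r_v\varphi_y^2}{\rho} \leq \frac{\rho}{r_v}\,t_y^2.
\]
If $y'$ is visited right after $y$, then the angle $\alpha = \varphi_{y'} - \varphi_y$ of the face $vyy'$ satisfies
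\begin{equation}\label{eq:half}
\sin(\alpha/2) = \sqrt{\xi_y\xi_{y'}}
\end{equation}
by the half-angle formula. As $\alpha \leq \pi\sin(\alpha/2)$, we obtain $t_{y'} - t_y = r_v\alpha/\rho \leq \pi t_yt_{y'}$, that is, $1/t_y - 1/t_{y'} \leq \pi$. The last visited vertex has $t_y \geq \pi$. Summing over the steps gives
\[
1/t_w \leq \pi D + 1/\pi \leq 4D.
\]

On the other hand, (\ref{eq:cos}) with $y = w$ yields
\[
4Lr_v\sin^2(\varphi_w/2) \leq (r_u + d)^2 - (r_u - d)^2 = 4r_ud.
\]
Hence $\varphi_w \leq \pi\sqrt{\rho d}/r_v$, and so $t_w \leq (\sqrt{2} + \pi)\sqrt{d/\rho} \leq 5\sqrt{d/\rho}$. The two bounds on $t_w$ give $d \geq \rho/(400D^2)$.
\end{proof}

We record two consequences, the first of which is a weak form of the Ring Lemma.

\begin{corollary}\label{cor:shape}
In the setting of Lemma \ref{lem:clear},
\begin{itemize}
\item[(i)] $r_w \geq r_v/K^D$ for every two adjacent vertices $v$ and $w$, and
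\item[(ii)] every inner face has an angle between $1/(35D)$ and $\pi/2$.
\end{itemize}
\end{corollary}

\begin{proof}
Let $uvw$ be an inner face with $r_u \geq r_v \geq r_w$. Then
\begin{equation}\label{eq:two}
r_w \geq r_v/K.
\end{equation}
If $v$ is an inner vertex, this is Lemma \ref{lem:clear}, because $\dist(c_w, C_u) = r_w$. Otherwise it holds because the packing is framed. The angle $\alpha$ of the face at $v$ is at most its angle at $w$, so $\alpha \leq \pi/2$. Moreover,
\[
\alpha \geq \tan(\alpha/2) = \sqrt{\frac{r_ur_w}{r_v(r_u + r_v + r_w)}} \geq \frac{1}{\sqrt{3K}} \geq \frac{1}{35D}.
\]
This proves (ii).

For (i), we may assume that $v$ is an inner vertex. Some angle at $v$ is at least $2\pi/D$, so by (\ref{eq:half}) some neighbour of $v$ has radius at least $r_v\sin(\pi/D) \geq r_v/K$. By (\ref{eq:two}), consecutive neighbours $y$ and $y'$ of $v$ satisfy $r_{y'} \geq \min\{r_v, r_y\}/K$. Going once around $v$ gives (i).
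\end{proof}

The packing itself comes from the Circle Packing Theorem. The normalisation below is obtained by a M\"obius transformation.

\begin{lemma}[\cite{Ko}]\label{lem:koebe}
Every plane triangulation is the tangency graph of a family of closed discs with disjoint interiors, in which the three outer discs have radius $1$ and all other discs lie in the bounded gap between them. Joining the centres of touching discs gives a drawing of the triangulation.
\end{lemma}

A routine augmentation extends this to all planar graphs.

\begin{corollary}\label{cor:frame}
Let $G$ be a planar graph of maximum degree at most $\Delta$. Then $G$ is a subgraph of a plane triangulation $T$ of maximum degree at most $4\Delta + 10$ such that $T$ has a framed packing and all vertices of $G$ are inner vertices of $T$.
\end{corollary}

\begin{proof}
We may assume that $G$ has at least two vertices. Make $G$ connected by adding a path through one vertex of each component, and fix a plane embedding. Inside each face, draw a new cycle that follows the boundary walk and has one vertex for each occurrence of a vertex or of an edge on that walk. Join each new vertex to the corresponding vertex, or to both ends of the corresponding edge, and triangulate the face bounded by the new cycle with a zigzag. In the resulting simple triangulation, old vertices have degree at most $4(\Delta + 2)$ and new vertices have degree at most $6$.

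Apply Lemma \ref{lem:koebe}, and surround the packing with three mutually tangent discs of radius $5 + 2\sqrt{6} < 10$, each touching two of the three outer unit discs. This is a framed packing of its tangency graph $T$, and no degree has increased by more than $2$.
\end{proof}

It remains to put the pieces together.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $D = 4\Delta + 10$, $K = 400D^2$ and $\ell = \lfloor \log D \rfloor + 1$. Given a planar graph $G$ of maximum degree at most $\Delta$, take $T$ and its framed packing from Corollary \ref{cor:frame}. We identify each vertex with the centre of its disc and let $X = V(T) \subseteq \CC$.

For each inner vertex $v$, let $S_v$ be the set of neighbours $w$ of $v$ with $r_w \leq r_v$, and let $\lambda_v$ be given by Lemma \ref{lem:peel} with $S = S_v$, $o = v$ and $r = r_v$. By Lemma \ref{lem:peel}(ii) and Corollary \ref{cor:shape}(i),
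\begin{equation}\label{eq:range}
r_v/(4K^D) \leq r_w/4 \leq \lambda_v(w) \leq r_v \qquad (w \in S_v).
\end{equation}
For $w \in X$, define
\[
M(w) = \max\big(\{r_w\} \cup \{\lambda_v(w) : v \text{ is an inner vertex and } w \in S_v\}\big), \qquad \Lambda(w) = \frac{M(w)}{2K}.
\]
Note that $r_w \leq M(w) \leq K^Dr_w$.

\begin{claim}\label{cl:hyp}
The set $X$ and the function $\Lambda$ satisfy (H1) and (H2).
\end{claim}

\begin{proof}[Proof of Claim.]
Let $x, y \in X$ be distinct, and let $\rho = \min\{M(x), M(y)\}$. We must show that $|x - y| \geq \rho/(2K)$. This is clear if $r_x \geq \rho$ or $r_y \geq \rho$. Otherwise, $M(x) = \lambda_v(x)$ and $M(y) = \lambda_u(y)$ for some inner vertices $v$ and $u$ with $x \in S_v$ and $y \in S_u$. Then $r_u, r_v \geq \rho$, and in particular $u \neq x$. If $u = v$, we apply Lemma \ref{lem:peel}(i). If $u \neq v$, then Lemma \ref{lem:clear} gives
\[
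\rho/K \leq \dist(x, C_u) \leq |x - y| + r_y \leq 2|x - y|.
\]

For (H2), let $0 < t \leq \Lambda(x)$, so that $t \leq M(x)/2$. If $t \leq r_x/2$, any point $q$ at distance $t$ from $x$ will do. Otherwise $M(x) > r_x$, and so $x$ has a neighbour $v$ with $r_v \geq M(x) \geq 2t$. Let $q$ be the point of the segment $xv$ at distance $r_x + t \leq 3t$ from $x$. Then $|q - v| \geq t$, and the disc of radius $t$ about $q$ is contained in $C_v$. Hence $\dist(q, X) \geq t$.
\end{proof}

Apply Lemma \ref{lem:snap} with $\varepsilon = \kappa/D^3$, where $\kappa > 0$ is a small absolute constant, and write $\mu_v = m(v, r_v)$. We next show that $p$ is almost a similarity on each closed neighbourhood $N[v]$ of $T$.

\begin{claim}\label{cl:similar}
If $\kappa$ is small enough, then for every vertex $v$ and all distinct $x, y \in N[v]$,
\[
\bigg|\frac{p(y) - p(x)}{\mu_v(y - x)} - 1\bigg| \leq \frac{1}{200D} \qquad \text{and} \qquad |m(x, \Lambda(x))| \geq \frac{|\mu_v|}{2}.
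\]
\end{claim}

\begin{proof}[Proof of Claim.]
By Corollary \ref{cor:shape}(i), all of these numbers $|y - x|$ and $\Lambda(x)$ lie in the interval $[K^{-3D}r_v, K^{3D}r_v]$, which spans $\bigO{D^2}$ doublings. By Lemma \ref{lem:snap}(a), any two values of $m(x, \cdot)$ on this interval have ratio $1 + \bigO{\varepsilon D^2}$. For a neighbour $x$ of $v$, applying Lemma \ref{lem:snap}(b) to both $(v, x)$ and $(x, v)$ gives
\[
m(x, |x - v|) = (1 + \bigO{\varepsilon})\,m(v, |x - v|).
\]
Therefore $m(x, t) = (1 + \bigO{\kappa/D})\mu_v$ for all $x \in N[v]$ and all $t$ in the interval. One more application of Lemma \ref{lem:snap}(b) proves the claim.
\end{proof}

\begin{claim}\label{cl:plane}
Placing each vertex $v$ of $G$ at $p(v)$ gives a drawing of $G$.
\end{claim}

\begin{proof}[Proof of Claim.]
By Claim \ref{cl:similar}, the map $p$ changes the signed angle between two edges with a common end by at most $2\arcsin(1/(200D)) < 1/(35D)$. By Corollary \ref{cor:shape}(ii), it therefore maps each inner face of $T$ to a non-degenerate triangle with the same orientation.

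Extend $p$ affinely over each inner face. The extension is an open map on the interior of the outer triangle. If a point is not on the image of any edge, then its number of preimages is the winding number around it of the image of the outer cycle. That image is a triangle, so this number is at most $1$.

If two interior points had the same image, then disjoint neighbourhoods of these points would have images that share a non-empty open set, a contradiction. So the extension is injective on the interior of the outer triangle, which contains all vertices and edges of $G$.
\end{proof}

Finally, we count the slopes. Let $\sigma = c\varepsilon/(4K)$, so that $1/\sigma = \bigO{D^5}$. By Lemma \ref{lem:snap}(c) and Claim \ref{cl:similar}, for every vertex $v$ and every integer $e$,
\begin{equation}\label{eq:mesh}
p(x) \in 2^e\GG \quad \text{whenever } x \in N[v] \text{ and } 2^e \leq \sigma|\mu_v|M(x).
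\end{equation}
Let $vw$ be an edge of $G$ with $r_w \leq r_v$. Then $v$ is an inner vertex and $w \in S_v$. Let $w = x_0, \dots, x_k = v$ be given by Lemma \ref{lem:peel}(iii) and, for $i < k$, put
\[
e_i = \big\lfloor \log\big(\sigma|\mu_v|\lambda_v(x_i)\big) \big\rfloor.
\]
We have $M(x_i) \geq \lambda_v(x_i)$ and $M(x_{i+1}) \geq \lambda_v(x_{i+1}) \geq \lambda_v(x_i)$. So (\ref{eq:mesh}) shows that
\[
p(x_{i+1}) - p(x_i) = 2^{e_i}\gamma_i \quad \text{for some } \gamma_i \in \GG.
\]
By Claim \ref{cl:similar}, this difference has modulus at most $8\ell|\mu_v|\lambda_v(x_i)$, and hence $|\gamma_i| \leq 16\ell/\sigma$. By (\ref{eq:range}), we also have $0 \leq e_i - e_0 \leq D\log K + 3$. Both upper bounds are at most some integer $Q = \bigO{D^6}$ that depends only on $D$.

Consequently, $p(v) - p(w)$ is a positive multiple of a Gaussian integer of the form
\[
\sum_{i=0}^{\ell - 1} 2^{f_i}\gamma_i, \qquad \text{where } f_i \in \{0, \dots, Q\},\ \gamma_i \in \GG \text{ and } |\gamma_i| \leq Q.
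\]
The set of all such sums depends only on $\Delta$, and its size is at most
\[
\big((Q + 1)(2Q + 1)^2\big)^{\ell} = \Delta^{\bigO{\log \Delta}}.
\]
The slopes of its non-zero elements form the required set.
\end{proof}

\section{Final remarks}

The only superpolynomial factor in our count comes from the $\bigO{\log \Delta}$ rounds of Lemma \ref{lem:peel}, each of which costs a factor $\Delta^{\bigO{1}}$. A polynomial bound would follow if the cost of a round could be made constant on average. We do not know how to achieve this, and the second half of Problem \ref{prob:main} remains.

\begin{problem}
Is there a constant $a$ such that $s(\Delta) = \bigO{\Delta^a}$?
\end{problem}

Malitz and Papakostas \cite{MP} used circle packings to draw every planar graph so that all angles between adjacent edges are at least $2^{-\bigO{\Delta}}$. Our proof does not improve on this. The deformation leaves the shapes of the faces almost unchanged, so our slopes, although few, can be exponentially close to each other.

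\begin{problem}
Does every planar graph of maximum degree $\Delta$ have a drawing in which all angles between adjacent edges are at least $2^{-o(\Delta)}$?
\end{problem}

\end{document}
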